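\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gha}{{\gamma\hookrightarrow\alpha}}

\begin{document}

\title[Cohen-Macaulay Modules on Quiver Determinantal Varieties]{On Cohen-Macaulay Modules over Quiver Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei gave a numerical condition under which the Kempf-Lascoux-Weyman complex of a line bundle resolves a maximal Cohen-Macaulay module on a determinantal variety of a generalized Kronecker quiver.
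We give a short proof of this theorem, in which the terms of the complex are never computed and no Kronecker coefficient occurs.
It rests on a linear bound on a single Grassmannian: with one exception, a suitably twisted Schur functor of degree $n$ has no cohomology above degree $n/2$.
The proof covers a quadrant of weights in place of Fei's disc.
\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $k$ is a field of characteristic $0$. Our statements are insensitive to extension of scalars, so we take $k$ algebraically closed.
Let $K_m$ be the quiver with two vertices and $m$ arrows $1\to 2$. Fix dimension vectors $\gamma$ and $\beta$, and put $\alpha=\gamma+\beta$.
Inside the representation space $V=\Rep_\alpha(K_m)$ lies the {\em quiver determinantal variety}
$$Y=\Rep_\gha(K_m),$$
whose points are the representations that admit a subrepresentation of dimension $\gamma$.
To each {\em weight} $\omega=(w_1;w_2)\in\mathbb{Z}^2$, the geometric technique of \cite{W} attaches a finite complex $F_\bullet^\omega$ of free $k[V]$-modules, recalled in Section \ref{S:complex}. In general it has terms in negative degrees and is not a resolution.

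Following ideas of \cite{BEKS}, Fei \cite{F} looked for weights such that $F_\bullet^\omega$ resolves a maximal Cohen-Macaulay module on $Y$. The {\em dual} of $\omega$ is
$$\omega^\vee=(m\beta_2-\alpha_1-w_1;\ m\gamma_1-\alpha_2-w_2).$$
We write $\hom(\gamma,\beta)$ for the dimension of $\Hom_{K_m}(M',M'')$, where $M'$ and $M''$ are general of dimensions $\gamma$ and $\beta$. The main theorem of \cite{F} reads as follows.

\begin{theorem}[{\cite[Theorem 0.1]{F}}] \label{T:Fei}
Let $\hom(\gamma,\beta)=0$. Suppose that each of $\omega$ and $\omega^\vee$, written as $(w_1;w_2)$, satisfies
$$(\beta_1-w_1)^2+(\gamma_2-w_2)^2\leqslant 8,$$
and in case of equality also one of $\beta_1\neq\gamma_2$, $w_1\neq w_2$, $w_1+w_2>m-3$.
Then $F_\bullet^\omega$ resolves a maximal Cohen-Macaulay module with support $Y$.
\end{theorem}

Our argument leads to a slightly different hypothesis. Call $\omega$ {\em critical} if
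$$w_1=w_2=\beta_1-2=\gamma_2-2\quad\text{and}\quad w_1+w_2+3\leqslant m.$$
Call it {\em admissible} if $w_1\geqslant\beta_1-2$, $w_2\geqslant\gamma_2-2$, and it is not critical.

\begin{theorem} \label{T:main}
Let $\hom(\gamma,\beta)=0$. If $\omega$ and $\omega^\vee$ are admissible, then $F_\bullet^\omega$ resolves a maximal Cohen-Macaulay module with support $Y$.
\end{theorem}

This contains Theorem \ref{T:Fei}. Indeed, the inequality there gives $\beta_1-w_1\leqslant2$ and $\gamma_2-w_2\leqslant 2$, while a critical weight gives equality and fails all three side conditions.

The proof in \cite{F} first determines every term of $F_\bullet^\omega$, by means of the Cauchy formula, Kronecker coefficients and Bott's theorem. It then minimizes a quadratic function that involves both vertices, and settles the boundary case with the Littlewood-Murnaghan inequality for Kronecker coefficients.
The same approach, decomposing first and then estimating by a quadratic form, is taken for the untwisted complex of other quivers by Sutar \cite{Su} and by L\H{o}rincz and Weyman \cite{LW}.

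We treat the two vertices separately. What has to be shown is that a certain $n$th exterior power, on a product of two Grassmannians, has no cohomology above degree $n$. Each Grassmannian contributes at most $n/2$ to that degree, except for one bundle, which contributes $(n+1)/2$ (Lemma \ref{L:half}). So we need not know which bundles occur in the exterior power. The only case left is that both factors are the exception, and it is settled by the fact that $\bigwedge^n k^m=0$ for $n>m$.
In this way the formula for the terms, the quadratic minimization and the theory of Kronecker coefficients all drop out.

Two things are retained from earlier work. The plan of bounding the complex at one end with $\omega$ and at the other with $\omega^\vee$ is Fei's. The count of inversions that opens the proof of Lemma \ref{L:half} is standard, and is found in \cite[Section 6.1]{W}, \cite{Su} and \cite[Section 1]{F}. Fei's inequalities could also be pushed to give Theorem \ref{T:main}, so our contribution lies in the proof more than in the wider range of weights. No result of \cite{F} is used.

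The proof occupies Sections \ref{S:Bott}--\ref{S:Kron}. Section \ref{S:app} records two consequences: critical weights must be excluded, and suitable weights exist for all large $m$.

\section{Vector Bundles on One Grassmannian} \label{S:Bott}
Let $G$ be the Grassmannian of $s$-dimensional subspaces of $k^{s+b}$. Its tautological subbundle $\mc{S}$ has rank $s$, and its quotient bundle $\mc{Q}$ has rank $b$. For a partition $\mu$ with at most $s$ parts, $S^\mu$ denotes the Schur functor.
An {\em inversion} of a sequence is a pair of entries of which the earlier is the smaller. We need only the following part of Bott's theorem.

\begin{theorem}[{Bott \cite{B}, \cite[Corollary 4.1.9]{W}}] \label{T:Bott}
For $w\in\mathbb{Z}$, the group $H^j(G,S^\mu\mc{S}\otimes(\det\mc{Q})^w)$ is nonzero if and only if the sequence
\begin{equation} \label{eq:seq}
(w+b-1,\dots,w+1,w,\ \ \mu_1-1,\mu_2-2,\dots,\mu_s-s)
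\end{equation}
has distinct entries and exactly $j$ inversions.
\end{theorem}

\begin{lemma} \label{L:half}
Let $w\geqslant b-2$ and $|\mu|=n$. If $H^j(G,S^\mu\mc{S}\otimes(\det\mc{Q})^w)\neq0$, then either $2j\leqslant n$, or
$$w=b-2,\qquad j=b,\qquad \mu=(2b-1).$$
In both cases $2j\leqslant n+1$.
\end{lemma}

\begin{proof}
Suppose that $2j>n$. The first $b$ entries of \eqref{eq:seq} are consecutive integers, so each later entry is above all of them or below all of them. Hence $j=bt$, where $t$ counts the entries that are above. As $j>0$, we have $t\geqslant1$ and $\mu_t-t\geqslant w+b$. Therefore
$$2bt>n\geqslant t\mu_t\geqslant t(w+b+t).$$
This gives $w+t<b$, which forces $t=1$ and $w=b-2$. The display now reads $2b>n\geqslant\mu_1\geqslant 2b-1$, so $\mu=(2b-1)$.
\end{proof}

\section{The Incidence Variety and Its Complex} \label{S:complex}
Put $R_v=k^{\alpha_v}$ for $v=1,2$, so that $V=\Hom(R_1,R_2)^{\oplus m}$, and let $A=k[V]$. On
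$$X=\Gr(\gamma_1,R_1)\times\Gr(\gamma_2,R_2)$$
we have tautological subbundles $\mc{S}_v$ of rank $\gamma_v$ and quotient bundles $\mc{Q}_v$ of rank $\beta_v$. Set
$$\mc{E}=(\mc{S}_1^*\otimes\mc{Q}_2)^{\oplus m},\qquad
\mc{L}^\omega=(\det\mc{Q}_1)^{w_1}\otimes(\det\mc{S}_2^*)^{w_2}.$$
The pairs $(L,M)\in X\times V$ with $L$ a subrepresentation of $M$ form the kernel $Z$ of the natural surjection of vector bundles $X\times V\to\mc{E}$. Let $p:Z\to X$ and $q:Z\to V$ be the projections. Then $Z$ is smooth and irreducible, and $q$ is projective with image $Y$. With $e=\rank\mc{E}$, $d=\dim X$ and $c=e-d$, we have
\begin{equation} \label{eq:dim}
\dim V-c=\dim Z\geqslant\dim Y.
\end{equation}
The module we want to resolve is $N^\omega=H^0(Z,p^*\mc{L}^\omega)$. It is a finitely generated $k[Y]$-module. The complex $F_\bullet^\omega$ is defined by the following theorem.

\begin{theorem}[{\cite[Theorem 5.1.2]{W}}] \label{T:basic}
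There is a minimal complex $F_\bullet^\omega$ of graded free $A$-modules, with terms
$$F_i^\omega=\bigoplus_{n-j=i}H^j\Big(X,\bigwedge^n\mc{E}^*\otimes\mc{L}^\omega\Big)\otimes A(-n),$$
such that $H_{-i}(F_\bullet^\omega)=H^i(Z,p^*\mc{L}^\omega)$ for all $i$. In particular, if $F_i^\omega=0$ for all $i<0$, then $F_\bullet^\omega$ is a free resolution of $N^\omega$.
\end{theorem}

The hypothesis on $\hom(\gamma,\beta)$ is used only through the next lemma. It also follows from Schofield's description of the general fibre of $q$ \cite{S}, but the usual chart on a Grassmannian is enough.

\begin{lemma} \label{L:nonzero}
If $\hom(\gamma,\beta)=0$, then $N^\omega\neq0$.
\end{lemma}

\begin{proof}
Choose $M'$ and $M''$ of dimensions $\gamma$ and $\beta$ with $\Hom_{K_m}(M',M'')=0$. The graphs of pairs of linear maps $f_v:M'_v\to M''_v$ form an open subset of $X$. Such a graph is a subrepresentation of $M=M'\oplus M''$ exactly when $f$ is a homomorphism, that is, when $f=0$. So $q^{-1}(M)$ has an isolated point.
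Since $Z$ is irreducible and $q$ is projective, $q$ is finite over a dense open subset of $Y$, and there $q_*p^*\mc{L}^\omega\neq 0$. As $Y$ is affine, $N^\omega\neq0$.
\end{proof}

\section{Proof of the Main Theorem} \label{S:Kron}

\begin{lemma} \label{L:vanish}
If $\omega$ is admissible, then $H^j(X,\bigwedge^n\mc{E}^*\otimes\mc{L}^\omega)=0$ for all $j>n$.
\end{lemma}

\begin{proof}
We have $\mc{E}^*=\mc{S}_1\otimes\mc{Q}_2^*\otimes k^m$. By complete reducibility for $\GL_{\gamma_1}\times\GL_{\beta_2}$, the bundle $\bigwedge^n\mc{E}^*$ is a direct sum of bundles $S^\mu\mc{S}_1\otimes S^\nu\mc{Q}_2^*$ with $|\mu|=|\nu|=n$.
Suppose that the lemma fails. By the K\"unneth formula, there are such a summand and integers $j_1,j_2$ with $j_1+j_2\geqslant n+1$ for which
$$H^{j_1}\big(S^\mu\mc{S}_1\otimes(\det\mc{Q}_1)^{w_1}\big)\neq0,\qquad
H^{j_2}\big(S^\nu\mc{Q}_2^*\otimes(\det\mc{S}_2^*)^{w_2}\big)\neq0,$$
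on the first and second Grassmannian respectively.
Lemma \ref{L:half} applies to the first with $b=\beta_1$. It applies to the second with $b=\gamma_2$, because $\Gr(\gamma_2,R_2)=\Gr(\beta_2,R_2^*)$ has subbundle $\mc{Q}_2^*$ and quotient bundle $\mc{S}_2^*$.
Thus $2j_1,2j_2\leqslant n+1$, and both must be equalities. So both factors are in the second case of that lemma:
$$w_1=w_2=\beta_1-2=\gamma_2-2,\qquad \mu=\nu=(n),\qquad n=w_1+w_2+3.$$

Take bases $(x_a)$ and $(y_h)$ of the fibres of $\mc{S}_1$ and $\mc{Q}_2^*$ at a point. Since $\mu=\nu=(n)$, the fibre of $\bigwedge^n\mc{E}^*$ contains a nonzero vector of weight $(n,0,\dots,0;\,n,0,\dots,0)$. This vector involves no basis elements other than $x_1$ and $y_1$, so it lies in $\bigwedge^n(x_1\otimes y_1\otimes k^m)$. Hence $n\leqslant m$, and $\omega$ is critical, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
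The canonical bundle of $X$ is $K_X\cong\mc{L}^{(-\alpha_1;-\alpha_2)}$, and $\det\mc{E}\cong\mc{L}^{(m\beta_2;m\gamma_1)}$. So $\mc{L}^{\omega^\vee}\cong K_X\otimes\det\mc{E}\otimes(\mc{L}^\omega)^{-1}$. Since $\bigwedge^n\mc{E}\cong\bigwedge^{e-n}\mc{E}^*\otimes\det\mc{E}$ for $0\leqslant n\leqslant e$, Serre duality gives
$$H^j\Big(X,\bigwedge^n\mc{E}^*\otimes\mc{L}^\omega\Big)^*\cong H^{d-j}\Big(X,\bigwedge^{e-n}\mc{E}^*\otimes\mc{L}^{\omega^\vee}\Big).$$
If these groups are nonzero, Lemma \ref{L:vanish} applied to the two sides gives $j\leqslant n$ and $d-j\leqslant e-n$, that is, $0\leqslant n-j\leqslant c$. By Theorem \ref{T:basic}, $F_\bullet^\omega$ is a free resolution of $N=N^\omega$ of length at most $c$.

By Lemma \ref{L:nonzero}, $N\neq0$. At every closed point $y$ of its support, the Auslander-Buchsbaum formula and \eqref{eq:dim} give
$$\dim Y\geqslant\dim N_y\geqslant\depth N_y\geqslant\dim V-c\geqslant\dim Y.$$
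Equality holds throughout. As $Y$ is irreducible, $N$ has support $Y$, and it is maximal Cohen-Macaulay.
\end{proof}

This also completes the proof of Theorem \ref{T:Fei}.

\section{Applications} \label{S:app}
In this section we assume that $0<\gamma_v<\alpha_v$ for $v=1,2$.

\subsection{Critical weights}
The one weight removed from the quadrant cannot be put back.

\begin{proposition}
If $\omega$ is critical, then $F_{-1}^\omega\neq0$.
\end{proposition}

\begin{proof}
Put $b=\beta_1=\gamma_2$ and $n=2b-1$. Then $n\leqslant m$, so $S^n\mc{S}_1\otimes S^n\mc{Q}_2^*\otimes\bigwedge^nk^m$ is a nonzero summand of $\bigwedge^n\mc{E}^*$. On each Grassmannian the sequence \eqref{eq:seq} is
$$(2b-3,\dots,b-2,\ \ 2b-2,-2,\dots,-s).$$
It has distinct entries and $b$ inversions. Hence $\bigwedge^n\mc{E}^*\otimes\mc{L}^\omega$ has cohomology in degree $2b=n+1$.
\end{proof}

For instance, $(0;0)$ is critical when $m=3$, $\alpha=(5,3)$ and $\gamma=(3,2)$. This agrees with the term $F_{-1}$ computed in \cite[Example 5.4]{F}.

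\subsection{Existence of weights}
The hypothesis of Theorem \ref{T:Fei} bounds the first entries of both $\omega$ and $\omega^\vee$ by $\beta_1+2$. It therefore forces $m\beta_2\leqslant\alpha_1+2\beta_1+4$, and for fixed $\alpha$ and $\gamma$ it can hold for only finitely many $m$. Admissible weights are not restricted in this way.

\begin{corollary}
Suppose that $m\beta_2\geqslant\alpha_1+2\beta_1-2$ and $m\gamma_1\geqslant\alpha_2+2\gamma_2-2$. Then for $\omega=(\beta_1-1;\gamma_2-1)$ the complex $F_\bullet^\omega$ resolves a maximal Cohen-Macaulay module with support $Y$.
\end{corollary}

\begin{proof}
The inequalities say that $\omega^\vee\geqslant\omega$ entrywise, so both weights are admissible. The entries of $\omega$ are nonnegative, so $\mc{L}^\omega$ has a nonzero section and $N^\omega\neq0$. The proof of Theorem \ref{T:main} now applies, with this observation in place of Lemma \ref{L:nonzero}.
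\end{proof}

\begin{thebibliography}{9}

\bibitem{BEKS} C. Berkesch Zamaere, D. Erman, M. Kummini and S. V Sam, \emph{Tensor complexes: multilinear free resolutions constructed from higher tensors}, J. Eur. Math. Soc. \textbf{15} (2013), 2257--2295.

\bibitem{B} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem{F} J. Fei, \emph{On some quiver determinantal varieties}, arXiv:1405.6468.

\bibitem{LW} A. C. L\H{o}rincz and J. Weyman, \emph{Free resolutions of orbit closures of Dynkin quivers}, arXiv:1801.00193.

\bibitem{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{Su} K. Sutar, \emph{Orbit closures of representations of source-sink Dynkin quivers}, arXiv:1112.0769.

\bibitem{W} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics, vol. 149, Cambridge University Press, 2003.

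\end{thebibliography}

\end{document}
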